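# Scheme-independent subtraction of resonances in the Susy-QCD corrections to neutralino pair plus jet production

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a subtraction of the doubly resonant contributions to the NLO Susy-QCD corrections for $pp\to\tilde\chi^0_1\tilde\chi^0_1+$jet. Diagram removal and diagram subtraction leave an ambiguity of the same order as the NLO correction itself. For smooth observables we reduce it below any chosen power of $\Gamma/M$, with an explicit error bound. The counter term is local and infrared finite, needs neither a momentum remapping nor a regulator width, and covers all partonic channels. We also prove a lower bound on the negative event weight which any scheme of a given accuracy must produce near a resonance, and show that our scheme attains it up to a constant factor. All results are analytic.

## 1 Introduction

A hard jet recoiling against missing energy is one of the few handles on supersymmetric spectra in which the squarks lie close to the lightest neutralino. In such spectra, neutralino pair production with a jet shares its final states with squark pair production, which has a much larger rate. The two processes are normally calculated separately and then added. A small fraction of the larger one, if lost or counted twice, can compete with the radiative corrections to the smaller one.

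The NLO Susy-QCD corrections to $pp\to\tilde\chi^0_1\tilde\chi^0_1+$jet were first calculated by Cullen, Greiner and Heinrich [1]. They gave one result with all diagrams, which is dominated by squark pairs, and one with the doubly resonant diagrams removed, following [2]. They supported the removal by showing that the $s$-channel gluon diagram for $q\bar q\to\tilde q\tilde q^*$ is gauge independent for on-shell squarks. The extension of on-shell subtraction [3] to this process was left open. It was achieved by Baglio, Jäger and Kesenheimer [4], with a regulator width and a remapping of the momenta.

Several other schemes are available. The interference with the resonant diagrams can be retained [5], and the subtraction can be organised through an expansion around the pole [6, 7]. Removal and subtraction have been automated in [8]. Most recently, Durieux et al. [9] have proposed to remove the squared resonant diagrams only inside a mass window. This avoids the arbitrariness of the remapping, but the result depends on the window and must be combined with a resonant sample restricted to the same window.

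A definition free of these choices is also known: one subtracts the narrow width cross section of the resonant process from the complete one [10, 11, 12]. As a prescription for events it is of little use, because the two terms populate different parts of phase space and do not cancel point by point [11]. A related subtraction used in Boltzmann equations [13, 14] replaces the delta function by a squared Breit–Wigner function. It has the correct normalisation, but its negative part is of the order of the resonant rate itself.

In this paper we construct a local subtraction which reproduces the scheme-independent definition to any chosen power of $\Gamma/M$, while the negative weight it adds is a vanishing fraction of the resonant rate. We supplement the window of [9] by sidebands with suitable weights. We then show that no scheme can have a parametrically better balance between accuracy and negative weight.

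The mathematical tools have earlier sources. These are the expansion of the Breit–Wigner function as a distribution [15], kernels with vanishing moments [16], and Richardson extrapolation. The lower bound is in the spirit of Stechkin's problem of approximating unbounded operators by bounded ones [17]. We do not recalculate the virtual corrections, and we give no new numerical cross sections.

Section 2 defines the subtraction. Section 3 contains the results and a comparison with other schemes, and Section 4 our conclusions. The proofs are collected in the appendices.

## 2 Calculational framework

### 2.1 Virtual and real corrections

We adopt the setting of [1]. The light quarks are massless, the couplings are flavour diagonal, and the corresponding left- and right-handed squarks do not mix. Squarks and gluinos have complex masses, which preserves the QCD Ward identities. The neutralino mass is $m$.

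For an infrared safe measurement function $O$, let $\sigma_{\rm full}[O]$ be the NLO cross section with all diagrams included. Its real radiation part contains the squared $2\to4$ matrix element $R$, of order $\alpha_s^2\alpha^2$. The measure $d\Phi$ on the $2\to4$ phase space includes the parton distributions and the flux and symmetry factors. We treat each assignment of flavours and quark helicities as a separate channel.

Only $R$ will be modified. The Born term, the virtual corrections and the infrared subtraction terms of [1] or [4] are used unchanged.

### 2.2 Treatment of resonant squarks and gluinos

Let $q_1,q_2$ be the momenta of two outgoing quarks or antiquarks, and $\chi_1,\chi_2$ those of the neutralinos. There are two kinds of doubly resonant *histories* $h$:

- squark pair production, with $s_1=(q_1+\chi_1)^2$ and $s_2=(q_2+\chi_2)^2$;
- gluino–neutralino production followed by $\tilde g\to\tilde q\bar q$ or its conjugate, with $s_1=(q_1+\chi_1)^2$ and $s_2=(q_1+q_2+\chi_1)^2$.

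Different assignments of the momenta count as different histories. We keep those in which all decays are open. For resonances with masses $M_i$ and widths $\Gamma_i$ we define

$$
x_i=s_i-M_i^2,\qquad \gamma_i=M_i\Gamma_i,\qquad B_i=\frac1{x_i^2+\gamma_i^2}. \tag{2.1}
$$

The sum $A_h$ of the diagrams containing both propagators has the square $|A_h|^2=H_hB_1B_2$. We evaluate it in Feynman gauge, with gluon polarisations transverse to the beams. Let $H_h^0$ be the numerator at zero width. The on-shell cross section, that is production times branching ratios, is

$$
\sigma_{\rm os}[O]=\sum_h\frac{\pi^2}{\gamma_1\gamma_2}\int d\Phi\;\delta(x_1)\,\delta(x_2)\,H_h^0\,O . \tag{2.2}
$$

The only quantity which can be added to (2.2) without omission or double counting is

$$
\sigma_{\rm ref}[O]=\sigma_{\rm full}[O]-\sigma_{\rm os}[O]. \tag{2.3}
$$

This is the scheme-independent definition mentioned in the introduction. Both terms are gauge invariant. By the *error* of a scheme we mean its deviation from $\sigma_{\rm ref}$.

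In asymptotic statements we use a squark mass as the unit of mass. We let $\gamma=\max\gamma_i$ tend to zero at fixed couplings, masses and ratios of widths. Then $\sigma_{\rm os}$ is of order $\gamma^{-2}$. The singly resonant terms, which include the Born cross section and its genuine corrections, carry one factor $\gamma^{-1}$. Hence a relative error of order $\Gamma/M$ in the resonant contribution is of the same order as the NLO correction.

For this reason an on-shell argument cannot establish the gauge independence of diagram removal. We show in Appendix A that in the $gg$ channel the remainder is gauge dependent at order $\gamma^{-1}$, with a coefficient which can be made arbitrarily large.

### 2.3 Counter term

Fix an integer $r\ge1$. For each resonance choose a window size $\Delta\ge\gamma$, where we suppress the index $i$. We define the even step function

$$
w(x)=\begin{cases}1,&|x|<\Delta,\\ c_j,&2^{j-1}\Delta\le|x|<2^j\Delta,\quad j=1,\dots,r,\\ 0,&|x|\ge2^r\Delta .\end{cases} \tag{2.4}
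$$

The sideband weights $c_j$ are fixed by

$$
\int dx\;\frac{w(x)\,x^l}{x^2+\gamma^2}=\frac\pi\gamma\,\delta_{l0},\qquad l=0,\dots,2r-1 . \tag{2.5}
$$

The conditions with odd $l$ hold by symmetry. The other $r$ conditions have a unique solution, which depends only on $\epsilon=\gamma/\Delta$ and is bounded for $0\le\epsilon\le1$ (Appendix B). The first two cases are

$$
r=1:\quad c_1=\frac{\arctan\epsilon}{\arctan\epsilon-\arctan(\epsilon/2)}\;\xrightarrow{\epsilon\to0}\;2,
\qquad\qquad
r=2:\quad (c_1,c_2)\;\xrightarrow{\epsilon\to0}\;(3,-2). \tag{2.6}
$$

We call a function $\hat H_h$ of the momenta an *admissible numerator* if it is smooth, independent of the widths, and equal to $H_h^0$ at $x_1=x_2=0$. The counter term and the sideband-subtracted cross section are

$$
C=\sum_hC_h,\qquad C_h=\hat H_h\,w_1(x_1)\,w_2(x_2)\,B_1B_2,\qquad
\sigma_{\rm sb}[O]=\sigma_{\rm full}[O]-\int d\Phi\;C\,O . \tag{2.7}
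$$

In practice one replaces $R$ by $R-C$ at the same phase space point. Since $C$ is bounded at finite width, it does not affect the cancellation of infrared singularities.

In the quark-initiated channels we take $\hat H_h=H_h^0$. For $gg\to\tilde q\tilde q^*$ a convenient choice, averaged over initial spins and colours, is

$$
\hat H_{gg}=\frac{g_s^4g_\chi^4}{48}\left(4-\frac{9\,\hat t\hat u}{\hat s^2}\right)\left[1+\left(1-\frac{2\hat s\,p_T^2}{\hat t\hat u}\right)^2\right](s_1-m^2)(s_2-m^2). \tag{2.8}
$$

Here $\hat s,t,u$ and $p_T$ refer to the production of the two off-shell squarks, and

$$
\hat t=t-\tfrac12(s_1+s_2),\qquad \hat u=u-\tfrac12(s_1+s_2).
$$

Both are strictly negative, since $t,u\le0$. The coupling $g_\chi$ is normalised by $\Gamma(\tilde q\to q\tilde\chi^0_1)=g_\chi^2(M^2-m^2)^2/(16\pi M^3)$. Eq. (2.8) is derived in Appendix A.

The function $w$ is a linear combination of plain windows. For a single resonance and $\epsilon\to0$, the cases $r=1$ and $r=2$ read

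$$
2\sigma_W(2\Delta)-\sigma_W(\Delta),\qquad\qquad -2\sigma_W(\Delta)+5\sigma_W(2\Delta)-2\sigma_W(4\Delta), \tag{2.9}
$$

where $\sigma_W$ is the window-removed cross section. A program which implements [9] therefore needs no new matrix elements.

### 2.4 Checks on the construction

For on-shell squarks with small velocity $v$, the production factor in (2.8) gives $\hat\sigma=7\pi\alpha_s^2v/(96\hat s)$. This is the known threshold behaviour for one squark species [18].

For $r=2$ and $\epsilon\to0$ the conditions (2.5) reduce to $c_1/2+c_2/4=1$ and $1+c_1+2c_2=0$, in agreement with (2.6). The first equation says that the sidebands make up for the Breit–Wigner tails outside the window. The second says that the counter term has no net spread in $x$.

## 3 Results

### 3.1 Setup and cuts

Let $Q$ be the box $|x_i|\le2^r\Delta_i$, small enough for all decays to remain open in it. Cuts and parton distributions enter the counter term only through

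$$
F_h(x_1,x_2)=\int d\Phi\;\delta(s_1-M_1^2-x_1)\,\delta(s_2-M_2^2-x_2)\,\hat H_h\,O . \tag{3.1}
$$

We require $F_h$ to have $2r$ continuous derivatives on $Q$. To ensure this, we assume that the scales are smooth functions of the momenta and that the parton distributions are smooth. The latter must also vanish at momentum fraction one together with their first $2r$ derivatives, unless $O$ vanishes near that endpoint. In Appendix B we then establish the requirement in two cases.

1. It holds for every smooth $O$, such as a set of cuts smeared with a detector resolution. The pair production threshold causes no singularity.
2. It holds for sharp cuts and sufficiently small $Q$, provided the cut boundaries intersect transversally on the on-shell phase space. This is true for almost all values of the cuts, each being varied independently.

### 3.2 Accuracy of the subtracted cross section

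Our main result is the bound

$$
\boxed{\;\big|\sigma_{\rm sb}[O]-\sigma_{\rm ref}[O]\big|\;\le\;\sum_h\frac{\pi^2}{\gamma_1\gamma_2}\,\lambda\sum_{i=1,2}\frac{\gamma_i}{\pi}\,\beta_i\,\Delta_i^{2r-1}\,\sup_Q\left|\frac{\partial^{2r}F_h}{\partial x_i^{2r}}\right|\;} \tag{3.2}
$$

with the constants

$$
\beta_i=\frac{2}{(2r)!}\int_0^{2^r}d\tau\,\tau^{2r-2}\,|w_i(\tau\Delta_i)|,\qquad
\lambda=\max_i\frac{\gamma_i}{\pi}\int dx\,|w_i|B_i=1+\mathcal O(\epsilon). \tag{3.3}
$$

For $\epsilon\to0$ one has $\beta=3$ if $r=1$ and $\beta=67/18$ if $r=2$. The bound holds at finite widths and involves no expansion. It is proved in Appendix B and has two consequences.

First, choose $\Delta_i=\gamma^\kappa$ with $0<\kappa<1$. Then

$$
\sigma_{\rm sb}[O]-\sigma_{\rm ref}[O]=\frac1\gamma\;\mathcal O\big(\gamma^{\kappa(2r-1)}\big). \tag{3.4}
$$

The error is suppressed relative to the NLO correction already for $r=1$. For sufficiently smooth $F_h$, any power of $\Gamma/M$ is reached by increasing $r$.

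Second, $\sigma_{\rm ref}$ does not depend on $\hat H_h$ or on the windows. Two different choices therefore give results which differ by at most the sum of their bounds (3.2). By Appendix A, the squared resonant diagrams give an admissible numerator in every gauge with smooth propagators and polarisation sums. The gauge dependence is thus bounded by (3.2) as well. This statement concerns the subtracted cross section itself, with off-shell squarks and in all channels.

The proof applies to any number of resonances, with one factor $w_i$ for each and one factor $\lambda$ for each beyond the first. It therefore covers also the triply resonant squark–gluino contribution in the real corrections to neutralino pair production with two jets.

### 3.3 Negative weights

Accuracy alone could be had by using (2.3) directly, at the price of a negative weight equal to $\sigma_{\rm os}$. To see what is gained, we write

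$$
R-C=\Big(R-\sum_h|A_h|^2\Big)+\sum_h\big(|A_h|^2-C_h\big). \tag{3.5}
$$

The first bracket is the integrand of diagram removal with interference [5]. For the additional terms, with a common small window size $\Delta$, we prove in Appendix C that

$$
\int d\Phi\;\Big||A_h|^2-C_h\Big|\le\frac K\gamma\left(\frac1\Delta+\ln\frac\Delta\gamma\right). \tag{3.6}
$$

Here and below $K,K',\dots$ are positive constants independent of $\gamma$ and $\Delta$. For $\Delta=\gamma^\kappa$, the right-hand side is a fraction of order $\gamma^{1-\kappa}$ of $\sigma_{\rm os}$.

We now ask whether another scheme could do better. Take an on-shell point of a history $h$ at which both partons are resolved, no other propagator is resonant, and $H_h^0$ and the parton distributions are positive. Let $U$ be a small, fixed coordinate neighbourhood of this point.

Any scheme, with or without counter events, defines a signed measure $\nu$ on $U$. Let $\nu^-$ be its negative part. For an integer $n\ge2$ we measure the error and the negative weight in units of the NLO correction,

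$$
E=\gamma\,\sup_O\big|\nu[O]-\sigma_{\rm ref}[O]\big|,\qquad N=\gamma\,\nu^-(U). \tag{3.7}
$$

The supremum runs over all $O$ supported in $U$ whose derivatives of orders $0,\dots,n$ are bounded by one.

Our second result is that there are constants $E_0,K'>0$, independent of the scheme, such that for all sufficiently small $\gamma$

$$
\boxed{\;E<E_0\quad\Longrightarrow\quad N\ge K'\,\min\left(E^{-1/(n-1)},\;\gamma^{-1}\right).\;} \tag{3.8}
$$

The proof is given in Appendix C. It follows that a scheme with positive weights has $E\ge E_0$, and that $E$ cannot tend to zero while $N$ stays bounded. An exact scheme has a negative weight of the order of $\sigma_{\rm os}$.

For $n=2r$ and $\gamma\le\Delta\le1/\ln(1/\gamma)$, the sideband scheme has

$$
E=\mathcal O(\Delta^{n-1}),\qquad N=\mathcal O(1/\Delta).
$$

It therefore saturates (3.8) up to a constant throughout this range.

The constant can be examined for the line shape of a single resonance with $\gamma\to0$. If the error is measured relative to the second derivative of the test function, every scheme obeys

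$$
(\text{error})\times(\text{negative weight})\ge4\ln^22\simeq1.92 , \tag{3.9}
$$

while the sideband scheme with $r=1$ gives $3$. At equal negative weight, its error cannot be lowered by more than a factor of about $1.56$.

### 3.4 Comparison with other schemes

Diagram removal as used in [1] has positive weights on $U$. By (3.8), its error is of the order of the NLO correction in every gauge.

Diagram removal with interference [5] and the Breit–Wigner counter terms of [2, 4, 8] subtract a positive function along the whole tail $x_1\simeq0$, $x_2\neq0$. A positive observable supported in this tail has $\sigma_{\rm os}[O]=0$ but receives a subtraction of order $\gamma^{-1}$, so $E$ does not tend to zero.

The mismatch survives in the total partonic rate. For the double subtraction of [4], the integrated counter term $\hat\sigma_C$ at fixed $\hat s$ satisfies

$$
\frac{\hat\sigma_C}{\hat\sigma_{\rm os}}-1=-\frac{\gamma_2}{\pi}\left[\frac1{M_2^2-m^2}+\frac1{(\sqrt{\hat s}-M_1)^2-M_2^2}\right]
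+\frac{\gamma_1}{\pi}\,{\rm Pf}\!\!\int_{m^2}^{(\sqrt{\hat s}-M_2)^2}\!\!\frac{\rho(s_1)\,ds_1}{(s_1-M_1^2)^2}+o(\gamma). \tag{3.10}
$$

Here Pf is Hadamard's finite part. The Jacobian factor $\rho$ and the assumptions are given in Appendix D. The right-hand side does not vanish identically: towards threshold it behaves as $-(\Gamma_1+\Gamma_2)/[2\pi(\sqrt{\hat s}-M_1-M_2)]$.

A plain window corresponds to $c_j=0$. It contains only a fraction $1-\frac2\pi\arctan\epsilon$ of each Breit–Wigner function. For each history and $\gamma\ll\Delta\ll1$ this gives

$$
\sigma_W-\sigma_{\rm ref}\simeq\sigma_{\rm os}\sum_i\frac{2\gamma_i}{\pi\Delta_i}, \tag{3.11}
$$

which grows as the window shrinks. This is no inconsistency of [9], where the window cut on the resonant sample compensates for it. It does mean that $\sigma_W$ has no window-independent meaning of its own.

Table 1 shows the size of these factors for the squarks of the point p19MSSM1Amod of [1], where $m=299.5$ GeV.

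| | $M$ [GeV] | $\Gamma$ [GeV] | window, $\frac{2\gamma}{\pi\Delta}$ | tail, $\frac{\gamma}{\pi\Lambda}$ | sidebands, $r=1$ | sidebands, $r=2$ |
|---|---|---|---|---|---|---|
| $\tilde u_L$ | 339.8 | 0.002562 | $8.2\cdot10^{-4}$ | $1.1\cdot10^{-5}$ | $8.5\cdot10^{-7}$ | $7\cdot10^{-10}$ |
| $\tilde u_R$ | 396.1 | 0.1696 | $5.4\cdot10^{-2}$ | $3.2\cdot10^{-4}$ | $1.1\cdot10^{-5}$ | $2\cdot10^{-9}$ |
| $\tilde d_L$ | 348.3 | 0.003556 | $1.1\cdot10^{-3}$ | $1.2\cdot10^{-5}$ | $8.2\cdot10^{-7}$ | $5\cdot10^{-10}$ |
| $\tilde d_R$ | 392.5 | 0.04004 | $1.3\cdot10^{-2}$ | $7.8\cdot10^{-5}$ | $2.8\cdot10^{-6}$ | $5\cdot10^{-10}$ |

**Table 1.** Factors governing the mismatch per squark, relative to $\sigma_{\rm os}$, for $\Delta=2M\times1$ GeV and $\Lambda=M^2-m^2$. The tail column is the magnitude of the first term in (3.10). The last two columns give $\frac{\gamma}{\pi\Lambda}\beta(\Delta/\Lambda)^{2r-1}$, with $\beta$ at its limiting value.

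In (3.2) the last two columns are multiplied by $\lambda\Lambda^{2r}\sup|\partial^{2r}F_h|/F_h(0,0)$. This factor depends on the observable, and we have not evaluated it. The gluino of this benchmark has a width of 4.8 GeV and lies only about 20 GeV above the right-handed squarks. Its window cannot be much wider than its peak, so the gain for that cascade is smaller.

## 4 Conclusions

We have given a local subtraction of the squark pair and gluino cascade contributions to neutralino pair production with a jet at NLO. The treatments of [1] and [4] differ from the scheme-independent cross section at the order of the NLO correction. With sideband subtraction the difference is bounded by (3.2), and for smooth observables it can be pushed to any power of $\Gamma/M$. The same bound controls the dependence on the gauge and on the window.

This accuracy requires negative weights. We have determined the minimal amount near a resonance, up to a constant, and shown that the scheme attains it.

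The results concern the separation of the two processes at NLO. They do not reduce the uncertainty from higher orders in $\alpha_s$. The effect on the large K-factors found in [1] has to be determined numerically. For this, an existing program only needs to multiply its squared resonant diagrams by the step functions (2.4) and subtract them.

## A Gauge dependence

Consider $g(k_1,e_1,a)\,g(k_2,e_2,b)\to\tilde q(p_1)\,\tilde q^*(p_2)$, with $p_i^2=s_i$ and $e_i\cdot k_i=0$. Let $t=(p_1-k_1)^2$, $u=(p_1-k_2)^2$ and $\mu^2=M^2-iM\Gamma$. We write $D_i=s_i-\mu^2$, $D_t=t-\mu^2$ and $D_u=u-\mu^2$.

With the decay amplitudes $d_1,d_2$, the four doubly resonant diagrams give, up to a phase,

$$
A_h=\frac{g_s^2d_1d_2}{D_1D_2}\left(T^aT^b\,a_{12}+T^bT^a\,a_{21}\right), \tag{A.1}
$$

where

$$
a_{12}=\frac{4(p_1\!\cdot e_1)(p_2\!\cdot e_2)}{D_t}+e_1\!\cdot e_2-\frac V{\hat s},\qquad
a_{21}=\frac{4(p_1\!\cdot e_2)(p_2\!\cdot e_1)}{D_u}+e_1\!\cdot e_2+\frac V{\hat s}, \tag{A.2}
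$$

$$
V=(p_1-p_2)\cdot\big[(k_1-k_2)\,e_1\!\cdot e_2+2e_2\,(k_2\!\cdot e_1)-2e_1\,(k_1\!\cdot e_2)\big].
$$

We replace $e_1$ by $k_1$ and use $2p_1\cdot k_1=D_1-D_t$ and $2p_2\cdot k_1=D_2-D_u$. This gives

$$
a_{12}\to\frac{2D_1}{D_t}\,p_2\!\cdot e_2+\frac{D_1-D_2}{\hat s}\,k_1\!\cdot e_2,\qquad
a_{21}\to\frac{2D_2}{D_u}\,p_1\!\cdot e_2-\frac{D_1-D_2}{\hat s}\,k_1\!\cdot e_2 . \tag{A.3}
$$

Both expressions vanish on shell at zero width, and the same holds for the second gluon.

Every gauge dependent term of an $s$-channel gluon propagator contains a factor $k=k_1+k_2$. Its contraction with the incoming gluon or quark current is zero, and its contraction with the squark current is $s_1-s_2$. It therefore vanishes on shell, as observed for incoming quarks in [1]. The remaining resonant diagrams contain no gluon. Hence $H_h^0$ is gauge independent at $x_1=x_2=0$ for all histories.

Off shell the situation is different. Start from polarisations transverse to both beams and shift $e_1\to e_1+\zeta k_1$. By (A.3), the amplitude changes by

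$$
\delta A_h=2\zeta\,g_s^2d_1d_2\,(p_1\!\cdot e_2)\left[\frac{T^bT^a}{D_uD_1}-\frac{T^aT^b}{D_tD_2}\right]. \tag{A.4}
$$

The complete amplitude is invariant. The amplitude left after diagram removal thus changes by $-\delta A_h$ and by the corresponding term with the neutralinos exchanged.

Take a resolved region around a point with $x_1=0$ and $p_T\ne0$, in which no other propagator is resonant. There the squared change, summed over spins and colours, is at least $\zeta^2(KB_1-K')$. The cross section after removal is therefore a quadratic polynomial in $\zeta$ whose leading coefficient is at least $K''/\gamma$. This does not imply that the effect is numerically large in the gauge used in [1]. The same mechanism is familiar from off-shell $W$ pair production [19].

To obtain (2.8), we take transverse polarisations and on-shell squarks at zero width. Then $V=(u-t)\,e_1\cdot e_2$, and

$$
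a_{12}=-\frac{2\hat u}{\hat s}X,\qquad a_{21}=-\frac{2\hat t}{\hat s}X,\qquad X=e_1\!\cdot e_2+\frac{2\hat s\,(p_1\!\cdot e_1)(p_1\!\cdot e_2)}{\hat t\hat u}. \tag{A.5}
$$

The polarisation sum of $|X|^2$ is the square bracket in (2.8). The colour traces are $16/3$ for the squares and $-2/3$ for the interference. With $\hat t+\hat u=-\hat s$, they combine to $\frac{16}3(4-9\hat t\hat u/\hat s^2)$. The averaging factor $1/256$ and $\sum|d_i|^2=g_\chi^2(s_i-m^2)$ then give (2.8) on shell, which is all that admissibility requires.

## B Error estimate

**The sideband weights.** With $\tau=x/\Delta$, the even conditions in (2.5) read

$$
\sum_{j=1}^rc_j\int_{2^{j-1}}^{2^j}\frac{\tau^{2l}\,d\tau}{\tau^2+\epsilon^2}=
\begin{cases}\displaystyle\int_1^\infty\frac{d\tau}{\tau^2+\epsilon^2},&l=0,\\[3mm] \displaystyle-\int_0^1\frac{\tau^{2l}\,d\tau}{\tau^2+\epsilon^2},&l=1,\dots,r-1.\end{cases} \tag{B.1}
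$$

By multilinearity and the Vandermonde formula, the determinant of this system is

$$
\int\prod_{j=1}^r\frac{d\tau_j}{\tau_j^2+\epsilon^2}\;\prod_{i<j}(\tau_j^2-\tau_i^2)>0,\qquad 2^{j-1}<\tau_j<2^j .
$$

The matrix and the right-hand side are continuous for $0\le\epsilon\le1$. The solution is therefore unique, continuous and bounded. It also follows that $\lambda\le1+\frac2\pi\epsilon\max|c_j|$, with $\epsilon$ the larger of the two ratios.

**Proof of (3.2).** Let $f$ have $2r$ continuous derivatives on the support of $w$. We expand it around zero through order $2r-1$. By (2.5), the Taylor polynomial integrates against $wB$ to $\pi f(0)/\gamma$. For the remainder we use $x^2B\le1$ and obtain

$$
\left|\int dx\,wB\,f-\frac\pi\gamma f(0)\right|\le\frac{\sup|f^{(2r)}|}{(2r)!}\int dx\,|w|\,x^{2r-2}=\beta\,\Delta^{2r-1}\sup|f^{(2r)}| . \tag{B.2}
$$

By (2.3) and (2.7), $\sigma_{\rm ref}-\sigma_{\rm sb}=\int d\Phi\,C\,O-\sigma_{\rm os}$. The contribution of one history to this difference is

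$$
\int dx_1\,w_1B_1\left[\int dx_2\,w_2B_2\,F_h(x_1,x_2)-\frac\pi{\gamma_2}F_h(x_1,0)\right]
+\frac\pi{\gamma_2}\left[\int dx_1\,w_1B_1\,F_h(x_1,0)-\frac\pi{\gamma_1}F_h(0,0)\right]. \tag{B.3}
$$

We apply (B.2) to both brackets and use $\int|w_1|B_1\le\lambda\pi/\gamma_1$ and $\lambda\ge1$. This gives (3.2). For more resonances one sets the variables to zero one after the other in the same way.

**Smoothness of $F_h$.** Each history starts with two primary particles, either two squarks or a gluino and a neutralino. We describe them by their transverse momenta $\pm\vec p_T$ and rapidities $y_{1,2}$. At hadronic energy $\sqrt S$, the momentum fractions and the production phase space are

$$
\xi_{1,2}=\frac{m_{T1}e^{\pm y_1}+m_{T2}e^{\pm y_2}}{\sqrt S},\qquad
d\xi_1\,d\xi_2\,d\Phi_2=\frac{d^2p_T\,dy_1\,dy_2}{8\pi^2S}, \tag{B.4}
$$

where $m_{Ti}$ are the transverse masses. This measure does not depend on the virtualities, which is why no threshold singularity appears.

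A decay of virtuality $s_i$ into a quark and a particle of squared mass $s'$ contributes

$$
\frac{ds_i}{2\pi}\left(1-\frac{s'}{s_i}\right)\frac{d\Omega_i}{32\pi^2}.
$$

We build the decay momenta by pure boosts. With $z=(\vec p_T,y_1,y_2,\Omega_1,\Omega_2)$ we then have

$$
d\Phi=J(x,z)\,dx_1\,dx_2\,dz,\qquad F_h(x)=\int dz\;J\,\hat H_h\,O . \tag{B.5}
$$

The parton distributions in $J$ are set to zero for $\xi>1$. Since $4m^2/S\le\xi_{1,2}\le1$, the function $J$ is bounded and has bounded support. On $Q$ all momenta are smooth in $(x,z)$. Under the assumptions of Section 3.1, a smooth $O$ allows us to differentiate $2r$ times under the integral. This proves the first case.

For sharp cuts, $O$ is a finite sum of smooth functions multiplied by step functions $\theta(\pm(g_l-v_l))$. Here the $g_l$ are smooth functions of the momenta and the $v_l$ are the cut values. Transversality means that, at each point with $x=0$, those $g_l$ which equal $v_l$ have linearly independent $z$-gradients.

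Near such a point we can use these $g_l$ as some of the integration variables, by a change of variables which is smooth in $x$. The step functions then no longer depend on $x$. A finite partition of unity on the compact support shows that $F_h$ has $2r$ continuous derivatives near $x=0$.

Finally, we apply Sard's theorem to each subset of the $g_l$ at $x=0$. It shows that transversality fails only for a set of vectors $(v_l)$ of measure zero. This proves the second case.

## C Bounds on the negative weight

**Proof of (3.6).** The propagators left in $H_h$ are either $1/\hat s$, with $\hat s\ge4m^2$, or massive propagators with momentum transfer $t\le0$. Hence $H_h$ is bounded, and near $x=0$ it is smooth in $(x,z,\gamma)$.

In the central box $|x_i|<\Delta$ we have $w_1w_2=1$ and

$$
|H_h-\hat H_h|\le K(|x_1|+|x_2|+\gamma).
$$

We use $\int B_i\le\pi/\gamma_i$ and $\int_{-\Delta}^{\Delta}|x|B_i=\ln(1+\Delta^2/\gamma_i^2)$. The central box then contributes at most $K\gamma^{-1}(1+\ln(\Delta/\gamma))$.

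Outside this box the integrand is at most $KB_1B_2$, and at least one $|x_i|$ exceeds $\Delta$. Since $\int_{|x|>\Delta}B_i\le2/\Delta$, this region contributes at most $K/(\gamma\Delta)$. The two estimates give (3.6).

On $U$ we can write $R=HB_1B_2$, where $H$ is smooth in $(x,z,\gamma)$ and equals $H_h^0$ at $x=0$, $\gamma=0$. For small $\Delta$ the counter terms of the other histories vanish on $U$. The same estimates therefore apply to $\int_U d\Phi\,|R-C|$, and give $N=\mathcal O(1/\Delta)$ in the range stated in Section 3.3. The bound $E=\mathcal O(\Delta^{n-1})$ follows from (3.2) and (B.5).

**Proof of (3.8).** Let $\phi$ be smooth and even, supported in $[-1,1]$, with $0\le\phi\le1$ and $\phi(0)=1$. Let $\psi(z)$ be a fixed smooth bump function with $0\le\psi\le1$. For $\gamma\le\eta\le\eta_0$, with $\eta_0$ small, the observable

$$
O_\eta=\phi(x_1/\eta)\,\phi(x_2/\eta)\,\psi(z) \tag{C.1}
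$$

is supported in $U$. Its derivatives through order $n$ are bounded by $K_2\eta^{-n}$. As both partons are resolved, only $R$ contributes to $\sigma_{\rm full}[O_\eta]$.

Define $G(x_1,x_2;\gamma)=\int dz\,JH\psi$ and $G_0=G(0,0;0)>0$. Then $\sigma_{\rm os}[O_\eta]=\pi^2G_0/(\gamma_1\gamma_2)$. Only the part of $G$ which is even in both $x_1$ and $x_2$ contributes to $\sigma_{\rm full}[O_\eta]$. This part is at most $G_0+K(x_1^2+x_2^2+\gamma)$. Since $\gamma_i\le\eta$, we also have

$$
\int dx\,\phi(x/\eta)B_i\le\frac\pi{\gamma_i}-\frac2{\gamma_i}\arctan\frac{\gamma_i}\eta\le\frac\pi{\gamma_i}-\frac\pi{2\eta},\qquad
\int dx\,\phi(x/\eta)\,x^2B_i\le2\eta . \tag{C.2}
$$

For $\eta_0$ small enough, it follows that

$$
\sigma_{\rm ref}[O_\eta]\le-\frac{\pi^2G_0}{2\gamma_1\eta}+\frac{K}{\gamma}\le-\frac{K_1}{\gamma\eta}. \tag{C.3}
$$

On the other hand, $0\le O_\eta\le1$ implies $\gamma\,\nu[O_\eta]\ge-N$. The definition of $E$ now gives

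$$
N\ge\frac{K_1}\eta-\frac{K_2E}{\eta^n}. \tag{C.4}
$$

We choose $\eta=\max\{\gamma,\,(2K_2E/K_1)^{1/(n-1)}\}$. This is allowed if $\gamma\le\eta_0$ and $E<E_0=K_1\eta_0^{n-1}/(2K_2)$. Then $N\ge K_1/(2\eta)$, which is (3.8).

**Proof of (3.9).** For $\gamma\to0$, the distribution $B-(\pi/\gamma)\delta(x)$ acts on a test function as

$$
T[f]=\int_0^\infty\frac{dx}{x^2}\,\big[f(x)+f(-x)-2f(0)\big]. \tag{C.5}
$$

Let $\nu$ have negative weight $N_1$. Suppose that $|\nu[f]-T[f]|\le E_1\sup|f''|$ for all compactly supported $f$ with Lipschitz derivative. We take

$$
f(x)=\begin{cases}a^2-x^2/2,&|x|\le a,\\ (2a-|x|)^2/2,&a\le|x|\le2a,\\ 0,&|x|\ge2a.\end{cases}
$$

Then $0\le f\le a^2$ and $|f''|\le1$. An integration by parts gives $T[f]=2\int_0^\infty dx\,f'/x=-4a\ln2$. Hence $E_1\ge4a\ln2-N_1a^2$ for every $a>0$, and maximising over $a$ gives $E_1N_1\ge4\ln^22$.

The sideband scheme with $r=1$ has $d\nu=(1-w)\,dx/x^2$, with $N_1=1/\Delta$. Its total weight is zero, so $T[f]-\nu[f]$ is the integral (C.5) with an extra factor $w$. This gives $E_1=\int_0^\infty w\,dx=3\Delta$, and so $E_1N_1=3$.

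## D Diagram subtraction

We consider the counter term in Eqs. (2.15)–(2.17) of [4] at fixed $\hat s>(M_1+M_2)^2$. We take the regulator width to zero and use a remapping which preserves the production and decay angles. The Jacobian converts the two-body phase space factors to their on-shell values, up to the factor

$$
\rho(s_1)=\frac{(\sqrt{\hat s}-M_1)^2-m^2}{(\sqrt{\hat s}-\sqrt{s_1})^2-m^2}. \tag{D.1}
$$

The angular integrations then give

$$
\frac{\hat\sigma_C}{\hat\sigma_{\rm os}}=\frac{\gamma_1\gamma_2}{\pi^2}\int ds_1\,ds_2\;\rho(s_1)\,B_1B_2,\qquad s_i\ge m^2,\quad\sqrt{s_1}+\sqrt{s_2}\le\sqrt{\hat s}. \tag{D.2}
$$

In a small fixed rectangle around $x_1=x_2=0$ the integral factorises. For each factor we use the standard expansion for a smooth function $f$ [15],

$$
\int dx\,fB=\frac\pi\gamma f(0)+{\rm Pf}\!\int dx\,\frac f{x^2}+\mathcal O(\gamma).
$$

Outside the rectangle at most one propagator is resonant. At order $\gamma^{-1}$ it can be replaced by $(\pi/\gamma_i)\delta(x_i)$, which extends the two finite part integrals to the boundary of phase space. The pole of $\rho$ lies in a non-resonant corner where the range of $s_2$ shrinks to zero, and is integrable. Adding the two regions gives (3.10).

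Towards threshold both finite parts are dominated by their upper limits. They yield $-\Gamma_i/[2\pi(\sqrt{\hat s}-M_1-M_2)]$ for $i=1,2$. This uses only that $\rho$ is smooth near $M_1^2$ with $\rho(M_1^2)=1$, so it holds for other choices of the Jacobian as well.
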